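# A short proof of the sphere theorem for $4\frac12$-positive curvature operator of the second kind

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li's sphere theorem rests on two separate computations, which show that $4\frac12$-positivity implies positive Ricci curvature and positive isotropic curvature. We obtain both from a single identity for the curvature of a plane, by changing the basis of the plane. We also supply the passage from the universal cover to the manifold itself.

## 1. Introduction

Let $R$ be an algebraic curvature tensor on a Euclidean space $V$ of dimension $n\ge4$, with the convention that $R_{1212}>0$ on the round sphere. The *curvature operator of the second kind* is the self-adjoint operator $\mathring R$ on the space $S^2_0(V)$ of traceless symmetric two-tensors defined by
$$\langle \mathring Rh,h\rangle=\sum R_{iklj}h_{ij}h_{kl}.$$
Let $\lambda_1\le\lambda_2\le\cdots$ be its eigenvalues. It is *$\alpha$-positive* if $\lambda_1+\dots+\lambda_m+(\alpha-m)\lambda_{m+1}>0$, where $m=\lfloor\alpha\rfloor$.

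**Theorem 1** (Li [14, Theorem 1.3]). *A closed connected Riemannian manifold $M$ of dimension $n\ge4$ with $4\frac12$-positive curvature operator of the second kind is homeomorphic to a spherical space form. If $n=4$ or $n\ge12$, it is diffeomorphic to one.*

### Previous work

Cao, Gursky and Tran [5] proved Nishikawa's conjecture that $\mathring R>0$ forces $M$ to be diffeomorphic to a spherical space form. They needed only $2$-positivity. Li [15] weakened this to $3$-positivity, and Cheng and Wang [9] to $\frac{10}3$-positivity. These proofs go through the PIC1 condition, which does not follow from $\alpha$-positivity for any $\alpha>\frac{10}3$ [9]. So that route does not reach Theorem 1.

It was also shown in [5] that $4$-positivity implies *positive isotropic curvature* (PIC). This means that
$$R_{1313}+R_{1414}+R_{2323}+R_{2424}-2R_{1234}>0$$
for all orthonormal four-frames. Li's proof of Theorem 1, the simplest I know of in the literature, consists of two computations followed by an appeal to general theorems on PIC manifolds.

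* To obtain PIC, he expands $\mathring R$ in curvature components on nine tensors and adds six inequalities.
* To obtain $\operatorname{Ric}>0$, he constructs a full basis of $S^2_0(V)$, evaluates four partial traces, and adds $(n-2)(n+1)/2$ inequalities.

In both computations, unwanted curvature terms appear and cancel at the end. The generalization in [16] uses the same method. The related four-dimensional identity of Cao and Li [6] is proved by computing a $9\times9$ matrix entry by entry.

### What is new

We keep Li's reduction to PIC and $\operatorname{Ric}>0$, and replace both computations by one observation. Identity (2) below expresses the curvature of a real or complex plane through the values of $\mathring R$ on tensors built from a basis of that plane. *Changing the basis changes the tensors but not the curvature.* This produces enough test tensors with no further calculation, and there are no unwanted terms to cancel. The argument takes place in a four-dimensional subspace and does not depend on $n$. It gives the following estimate.

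**Proposition 2.** *Let $\kappa=\frac29\left(\lambda_1+\lambda_2+\lambda_3+\lambda_4+\frac12\lambda_5\right)$. For all orthonormal $e_1,\dots,e_4\in V$,*

1. $R_{1212}+R_{1313}+R_{1414}\ge3\kappa$;
2. $R_{1313}+R_{1414}+R_{2323}+R_{2424}-2R_{1234}\ge4\kappa$.

Section 2 proves this from the definitions, and replaces Sections 3 and 4 of [14]. As in [14], the general theory of PIC manifolds is quoted, and I do not claim to simplify it.

The argument written in [14] identifies only the universal cover of $M$. A manifold covered by a sphere need not be homeomorphic to a spherical space form, as fake lens spaces show. Section 3 includes the additional step needed for the theorem as stated.

## 2. Proof of Proposition 2

Extend $R$ complex-multilinearly. Extend $\mathring R$ to a Hermitian operator on $\mathcal S=S^2_0(V)\otimes\mathbb C$; its eigenvalues are unchanged. For $x,y\in V\otimes\mathbb C$ and a complex symmetric tensor $h$, put
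$$x\cdot y=\frac{x\otimes y+y\otimes x}{\sqrt2},\qquad K(x,y)=R(x,y,\bar x,\bar y),\qquad Q(h)=\sum R_{iklj}h_{ij}\bar h_{kl}.$$
A change of basis $A$ of the plane spanned by $x,y$ multiplies $K(x,y)$ by $|\det A|^2$. Hence $K$ takes the same value on all unitary bases of a plane.

Write $\pi_h$ and $\pi_E$ for the orthogonal projections onto a line $\mathbb Ch$ and a subspace $E$ of $\mathcal S$. For a unit tensor $h\in\mathcal S$ we have $Q(h)=\operatorname{tr}(\mathring R\pi_h)$.

**Weights.** If $P$ is a Hermitian operator on $\mathcal S$ with $0\le P\le1$ and $\operatorname{tr}P=\frac92$, then
$$\operatorname{tr}(\mathring RP)\ge\tfrac92\kappa. \tag{1}$$
This is Ky Fan's principle; compare the weight principle of [18]. Indeed, the diagonal entries $p_i$ of $P$ in an orthonormal eigenbasis of $\mathring R$ lie in $[0,1]$, so
$$\sum p_i\lambda_i=\tfrac92\lambda_5+\sum p_i(\lambda_i-\lambda_5)\ge\tfrac92\lambda_5+\sum_{i\le4}(\lambda_i-\lambda_5)=\tfrac92\kappa .$$

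**The identity.** The definition of $Q$ and the first Bianchi identity give
$$Q(x\cdot y)=R(x,\bar y,\bar x,y)+R(x,\bar x,\bar y,y)=2K(x,\bar y)-K(x,y).$$
Adding twice the same formula with $\bar y$ in place of $y$, we get
$$\boxed{\,3K(x,y)=2\,Q(x\cdot\bar y)+Q(x\cdot y).\,} \tag{2}$$
For real $x,y$ this reads $K(x,y)=Q(x\cdot y)$.

**Real planes: proof of part 1.** For $j=2,3,4$, apply (2) to the two bases $(e_1,e_j)$ and $\big(\frac{e_1+e_j}{\sqrt2},\frac{e_1-e_j}{\sqrt2}\big)$ of the same plane. This gives
$$R_{1j1j}=Q(u_j)=Q(v_j),\qquad\text{where}\quad u_j=e_1\cdot e_j,\quad v_j=\frac{e_1\otimes e_1-e_j\otimes e_j}{\sqrt2}.$$
These are traceless unit tensors. The $u_j$ are orthogonal to each other and to all the $v_k$.

Since $\langle v_j,v_k\rangle=\frac12$ for $j\ne k$, the Gram matrix of the $v_j$ has largest eigenvalue $2$, and therefore so does $\sum\pi_{v_j}$. Thus (1) applies to $P=\sum\pi_{u_j}+\frac12\sum\pi_{v_j}$, and
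$$\tfrac32\,(R_{1212}+R_{1313}+R_{1414})=\operatorname{tr}(\mathring RP)\ge\tfrac92\kappa .$$

**Isotropic planes: proof of part 2.** Let $z=(e_1+ie_2)/\sqrt2$ and $w=(e_3+ie_4)/\sqrt2$. The left side of part 2 equals $4K(z,w)$; this is the usual complex form of isotropic curvature [17].

The vectors $z,w,\bar z,\bar w$ are orthonormal for the Hermitian product. It follows that
$$E=\operatorname{span}\{z\cdot\bar w,\ w\cdot\bar z,\ z\cdot\bar z-w\cdot\bar w\},\qquad F=\operatorname{span}\{z\cdot z,\ z\cdot w,\ w\cdot w\}$$
are orthogonal three-dimensional spaces of traceless tensors. Let $U(2)$ act on $\operatorname{span}\{z,w\}$ in the standard way, and on $\operatorname{span}\{\bar z,\bar w\}$ by the conjugate matrices. The induced actions on $E\cong\mathfrak{sl}_2(\mathbb C)$ and $F\cong S^2\mathbb C^2$ are unitary and irreducible.

Average (2) over the bases $(x,y)=(Az,Aw)$, $A\in U(2)$. The left side is constant. By Schur's lemma, the rank-one projections $\pi_{x\cdot\bar y}$ and $\pi_{x\cdot y}$ average to $\frac13\pi_E$ and $\frac13\pi_F$. Hence
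$$3K(z,w)=\tfrac23\operatorname{tr}\!\big(\mathring R\,(\pi_E+\tfrac12\pi_F)\big)\ge3\kappa,$$
by (1) with $P=\pi_E+\frac12\pi_F$. $\qquad\blacksquare$

In both parts the constant arises as $4\frac12=3+\frac32$.

Two ingredients have precedents. The fact that one real plane supplies two test tensors underlies Li's observation that $2$-positivity implies positive sectional curvature [15, Proposition 4.1]. The spaces $E$ and $F\oplus\bar F$ are the complexified eigenspaces of $\mathring R$ on $\mathbb{CP}^2$ [1], the model that also guides [14].

## 3. Proof of Theorem 1

We use the following results about a closed connected PIC manifold $X$ of dimension $n\ge4$. Neither involves $\mathring R$.

**Theorem A** (Micallef–Moore [17]). *If $X$ is simply connected, it is homeomorphic to $S^n$.*

**Theorem B.** *The manifold $X$ is diffeomorphic to a finite connected sum of spherical space forms and compact manifolds covered by $S^{n-1}\times\mathbb R$, provided that one of the following holds:*

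* *(a) $X$ contains no embedded space form $S^{n-1}/\Gamma$, with $\Gamma\neq1$, whose fundamental group injects into $\pi_1(X)$;*
* *(b) $n=4$ or $n\ge12$.*

Case (a) is due to Hamilton [12] and Chen–Zhu [8] for $n=4$, to Brendle [2] for $n\ge12$, and to Brendle–Tsiamis [3, Theorem 1.1] in all dimensions. See [10, 11] for other work in the intermediate dimensions. Case (b) is due to Chen–Tang–Zhu [7] for $n=4$ and to Huang [13] for $n\ge12$.

**The universal cover.** By hypothesis, $\kappa>0$ at every point of $M$. Part 2 of Proposition 2 shows that $M$ is PIC. Averaging part 1 over all triples in an orthonormal basis of $e_1^\perp$ gives $\operatorname{Ric}\ge(n-1)\kappa>0$.

By Myers' theorem, $\pi_1(M)$ is finite and the universal cover $\widetilde M$ is closed. So $\widetilde M$ is homeomorphic to $S^n$ by Theorem A.

**The manifold itself.** Suppose first that $M$ satisfies (a) or (b). Then the finite group $\pi_1(M)$ is the free product of the fundamental groups of the summands in Theorem B. A compact manifold covered by $S^{n-1}\times\mathbb R$ has infinite fundamental group, and a free product of two nontrivial groups is infinite. Hence all summands are spherical space forms, and all but at most one are spheres. So $M$ is diffeomorphic to a spherical space form. This covers $n=4$ and $n\ge12$.

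Otherwise $M$ contains a $\pi_1$-injective hypersurface $N\cong S^{n-1}/\Gamma$ with $\Gamma\ne1$. A component $\Sigma$ of its preimage in $\widetilde M$ is a smoothly embedded $S^{n-1}$, whose stabilizer in the deck group is $\Gamma$. By the generalized Schoenflies theorem [4], $\Sigma$ divides $\widetilde M$ into two closed topological balls. By Brouwer's fixed point theorem, every nontrivial element of $\Gamma$ exchanges them.

Thus $\Gamma=\{\pm1\}$ and $N$ is a one-sided $\mathbb{RP}^{n-1}$. A tubular neighbourhood of $N$ is then $\mathbb{RP}^n$ minus a ball. So $\Gamma$ is a free factor of the finite group $\pi_1(M)$, and must equal it. Therefore $M$ is obtained from one of the two balls by identifying antipodal points of its boundary $\Sigma$. Extending the identification $\Sigma\cong S^{n-1}$ radially shows that $M$ is homeomorphic to $\mathbb{RP}^n$. $\qquad\blacksquare$

**Dependence on the literature.** The proof in [14] establishes that $\widetilde M$ is homeomorphic to $S^n$, and diffeomorphic to it if $n=4$ or $n\ge12$. For this, our proof needs only the published results that Li uses, namely Theorem A and Theorem B(a) in those dimensions, applied to $\widetilde M$.

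The preprints [3] and [13] enter the proof of Theorem 1 only in passing from $\widetilde M$ to $M$. We need [3] only for $5\le n\le11$, and [13] only when $n\geq12$ and $M$ is homeomorphic to $\mathbb{RP}^n$. With [3], the proof also gives a diffeomorphism for $5\le n\le11$ whenever $\pi_1(M)\not\cong\mathbb Z/2$.

## 4. Two complements

Neither is needed for Theorem 1.

**Li's sharp Ricci estimate.** In the proof of part 1, use $k\le n-1$ vectors $e_2,\dots,e_{k+1}$ instead of three. The Gram matrix of the $v_j$ now has largest eigenvalue $\frac{k+1}2$. So
$$P=\sum\pi_{u_j}+\tfrac2{k+1}\sum\pi_{v_j}$$
satisfies $0\le P\le1$ and has trace $\alpha=k+\frac{2k}{k+1}$. The proof of (1), with $\lambda_{\lfloor\alpha\rfloor+1}$ in place of $\lambda_5$, shows that $\alpha$-positivity implies $\sum_{j=2}^{k+1}R_{1j1j}>0$.

For $k=n-1$ this is [14, Theorem 1.6]: $\left(n+\frac{n-2}n\right)$-positivity implies $\operatorname{Ric}>0$. The argument is valid for all $n\ge3$.

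**The constant $4\frac12$ is optimal for PIC in every dimension.** This was left open in [14] for $n\ge5$. Fix a four-dimensional subspace $W\subset V$. Let $I_V$ and $I_W$ be the tensors of constant curvature $1$ on $V$ and $W$, and let $R_{\mathbb{CP}^2}$ be the Fubini–Study tensor on $W$ with holomorphic sectional curvature $4$. Extend tensors on $W$ by zero, and set
$$R_t=R_{\mathbb{CP}^2}-\varepsilon I_W+t\,(I_V-I_W).$$
For every $t$, a unitary basis of the isotropic plane $W^{1,0}$ has $K=-\varepsilon$.

On $S^2_0(V)$, the quadratic form of $I_V-I_W$ is $|h|^2-|h_W|^2+(\operatorname{tr}h_W)^2$, where $h_W$ is the restriction of $h$ to $W$. This form is nonnegative, with kernel $S^2_0(W)$. As $t\to\infty$, the lowest nine eigenvalues of $\mathring R_t$ therefore converge to those of its compression to $S^2_0(W)$. By [1], these are $-2-\varepsilon$ with multiplicity three and $4-\varepsilon$ with multiplicity six.

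For $\frac92<\alpha\le5$, the sum defining $\alpha$-positivity thus tends to $4(\alpha-\frac92)-\alpha\varepsilon$. For small $\varepsilon>0$ and large $t$, the tensor $R_t$ is $\alpha$-positive but not PIC.
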